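\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\vep}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Cor}[theo]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title{Invariant planes and heteroclinic orbits\\ for parabolic equations on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the connection problem and the long-time dynamics of dissipative equations $u_t=u_{xx}+f(x,u,u_x)$ on the circle to planar vector fields. The semiflow possesses invariant $C^1$ planes, one for each maximal unlinked set of equilibria and periodic orbits. These planes decide all heteroclinic connections between unordered equilibria or periodic orbits, and every solution is asymptotic to a solution in one of them. Neither symmetry nor hyperbolicity is assumed.
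\end{abstract}

\section{Introduction and main results}\label{sec1}

Our subject is the global dynamics of the scalar parabolic equation
\begin{equation}\label{pde}
u_t=u_{xx}+f(x,u,u_x),\qquad x\in S^1=\R/2\pi\Z,
\end{equation}
with $f\in C^2$. The phase space is $X=H^\nu(S^1)\subset C^1(S^1)$, $3/2<\nu<2$, with norm $\|\cdot\|$. Suppose that $f$ is \textit{dissipative}:
\begin{equation}\label{diss}
uf(x,u,0)<0\ \text{ for large }|u|,\qquad |f(x,u,p)|\le C(|u|)(1+|p|^{2-\vep}),
\end{equation}
with continuous $C$ and some $\vep>0$. Then the semiflow $\Phi^t$ has a compact global attractor $\cA$, which consists of the bounded \textit{entire} solutions $u(t)$, $t\in\R$. Equilibria and nonstationary periodic orbits are called \textit{critical elements}, and their points are called \textit{critical points}. For critical elements $v\ne w$ we write $v\leadsto w$ if some solution in $\cA$ has the limit sets $\alpha(u)=v$ and $\omega(u)=w$. The \textit{connection problem} asks for which pairs this happens.

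The main tool is the \textit{zero number} $z(y)$, which counts the strict sign changes of $y\in X$. It does not increase along the difference of two solutions \cite{Angenent}. For distinct critical elements $v,w$ the number $z(v-w)$ does not depend on the points chosen on them. A periodic orbit has the constant \textit{lap number} $\ell(v):=\frac12z(v_t)\ge1$.

On an interval with \textit{separated boundary conditions}, the Lyapunov function of Zelenyak and Matano \cite{Zelenyak,Matano88} rules out periodic orbits. For hyperbolic equilibria the connection problem was solved in \cite{BrFi,FiRo}. In the formulation of \cite{Wolfrum}, two equilibria are connected unless a third one blocks them by its zero numbers.

On the circle, an explicit Lyapunov function for $O(2)$-\textit{equivariant} nonlinearities was constructed by Fiedler, Grotta-Ragazzo and Rocha \cite{FGR}. In the $SO(2)$-\textit{equivariant} case $f=f(u,u_x)$ periodic orbits do occur, as rotating waves \cite{AnFi}. Their connections were determined in \cite{FRW}, under hyperbolicity, by a homotopy to the $O(2)$-case and from there to Neumann boundary conditions. See also \cite{Miyamoto,Rocha} and the survey \cite{RFL}.

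For $x$-\textit{dependent} nonlinearities this route is closed, because any planar vector field embeds into (\ref{pde}); see \cite{SaFi} and section 5 of \cite{FGR}. What is known points to a close analogy with the plane. The Poincar\'e--Bendixson theorem of Fiedler and Mallet-Paret \cite{FMP} states:
\begin{equation}\label{PB}
\begin{minipage}{0.84\textwidth}
\it either $\omega(u)$ is a single periodic orbit, or the $\alpha$- and $\omega$-limit sets of all solutions in $\omega(u)$ consist of equilibria.
\end{minipage}
\end{equation}
They also show that the projections
\begin{equation}\label{proj}
\Pi_xy:=(y(x),y_x(x))\in\R^2,\qquad \Pi:=\Pi_0,
\end{equation}
are injective on each $\omega$-limit set. Connections between hyperbolic critical elements are transverse, except between equilibria of equal Morse index, and the semiflow is Morse--Smale for generic $f$ \cite{CzRo,JoRa}. These results do not say which connections exist. To our knowledge, no criterion has been available without rotation symmetry.

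We show that the analogy comes from actual planar flows inside $X$, and that these flows decide the connections. From now on we normalize $f$ such that
\begin{equation}\label{norm}
f(x,u,p)=-u\qquad\text{for large }|u|+|p|.
\end{equation}
This does not affect $\cA$. Indeed, for cut-off functions $0\le\chi(u,p)\le1$ the nonlinearities $\chi f-(1-\chi)u$ satisfy (\ref{diss}) uniformly in $\chi$. The maximum principle and the interior gradient estimate \cite{LSU} then bound their attractors in $C^1$, uniformly in $\chi$. So it suffices to take $\chi=1$ on a large ball.

Let $k\ge1$. We call $\Sigma\subset X$ a \textit{Sturm plane of level} $k$ if
\begin{equation}\label{plane}
\Phi^t\Sigma=\Sigma\ \text{ for }t\ge0,\qquad \Pi\Sigma=\R^2,\qquad z(y-y')=2k\ \text{ for distinct }y,y'\in\Sigma.
\end{equation}
Equilibria, periodic orbits with $\ell=k$, and their points will be called $k$-\textit{critical}.

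A finite set $\{y_1,\dots,y_m\}\subset X$ is \textit{transverse} if all differences $y_i-y_j$, $i\neq j$, have only simple zeros. It then defines a closed braid, that is, a loop
\begin{equation}\label{braid}
x\mapsto(\Pi_xy_1,\dots,\Pi_xy_m)
\end{equation}
of $m$-tuples of distinct points in $\R^2$. The set is $k$-\textit{unlinked} if (\ref{braid}) is freely homotopic, among such loops, to a rigid clockwise rotation by $k$ full turns. An arbitrary set is $k$-unlinked if its finite subsets are. A single point is $k$-unlinked for all $k$, and a transverse pair is $k$-unlinked iff $z(y_1-y_2)=2k$. By Zorn's lemma, any $k$-unlinked set of $k$-critical points lies in a maximal one.

\begin{theo}\label{th1}
Let $f\in C^2$ satisfy (\ref{norm}), and let $k\ge1$.
\begin{enumerate}[(i)]
\item Each Sturm plane $\Sigma$ is a closed $C^1$ submanifold of $X$. The projection $\Pi:\Sigma\to\R^2$ is a diffeomorphism. It transforms (\ref{pde}) on $\Sigma$ into a dissipative planar system $\dot\xi=g(\xi)$ with $g\in C^1$.
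\item Assign to each Sturm plane of level $k$ the set of its critical points. This is a bijection onto the maximal $k$-unlinked sets of $k$-critical points. In particular, a set of $k$-critical points lies in a Sturm plane of level $k$ iff it is $k$-unlinked.
\item A Sturm plane $\Sigma$ of level $k$ contains every solution $u$ in $\cA$ with $z(u_t)\equiv2k$ and $\alpha(u)\cup\omega(u)\subset\Sigma$.
\end{enumerate}
\end{theo}

Thus any two equilibria whose graphs intersect lie on a common invariant plane. Periodic orbits with different lap numbers do not, and we need substitutes for them. A periodic orbit $v$ projects to Jordan curves $\Pi_xv$. We say that $y\in X$ is \textit{inside} $v$, or \textit{outside} $v$, if $\Pi_xy$ lies strictly inside, or strictly outside, $\Pi_xv$ for all $x$. For given $k$ we put
\begin{equation}\label{hat}
\hat v:=\begin{cases}v&\text{if $v$ is $k$-critical},\\ \{y\in X:\ y\text{ is inside }v\}&\text{otherwise}.\end{cases}
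\end{equation}

\begin{theo}\label{th2}
Let $f\in C^2$ satisfy (\ref{norm}), and let $v\ne w$ be critical elements with $z(v-w)=2k>0$. Then some Sturm plane of level $k$ meets both $\hat v$ and $\hat w$. For any such plane $\Sigma$,
\begin{equation}\label{conn}
v\leadsto w\quad\Longleftrightarrow\quad\text{some solution $u$ in $\Sigma\cap\cA$ has }\ \alpha(u)\subset\hat v,\ \ \omega(u)\subset\hat w.
\end{equation}
In particular, two critical elements of a Sturm plane are connected in $X$ iff they are connected within that plane.
\end{theo}

The remaining case $z(v-w)=0$ belongs to the classical theory of monotone semiflows, and is recalled in section \ref{sec8}. Our third result strengthens the Poincar\'e--Bendixson theorem (\ref{PB}).

\begin{theo}\label{th3}
Let $f\in C^2$ satisfy (\ref{norm}). For every solution $u(t)$, $t\ge0$, there exists a solution $\beta$ in some Sturm plane such that
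\begin{equation}\label{track}
\lim_{t\to+\infty}\|u(t)-\beta(t)\|=0.
\end{equation}
In particular $\omega(u)$, together with its flow, is conjugate to an $\omega$-limit set of a planar $C^1$ vector field.
\end{theo}

After a cut-off, theorem \ref{th3} applies to the bounded solutions of (\ref{pde}) for any $f\in C^2$.

Let $i(v)$ be the \textit{Morse index} of $v$, that is, the number of eigenvalues or Floquet exponents with positive real part. The hyperbolic saddles in a plane of level $k$ have Morse index $2k$. In their absence, theorem \ref{th2} becomes a criterion in terms of the critical elements alone.

\begin{Cor}\label{cor}
In the setting of theorem \ref{th2}, assume that all critical elements are hyperbolic and that no equilibrium has Morse index $2k$. Then $v\leadsto w$ iff $i(v)>i(w)$ and there is no periodic orbit $\gamma\ne v,w$ with
\begin{equation}\label{block}
z(\gamma-v)=z(\gamma-w)=2k
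\end{equation}
which has exactly one of $v,w$ inside.
\end{Cor}

For $f=f(u,u_x)$, hyperbolic equilibria are spatially constant and have odd or zero Morse index. Corollary \ref{cor} then holds for all $k$, and is the adjacency criterion of \cite{FRW} in terms of nested curves. So that criterion depends only on the absence of saddles, and not on symmetry.

The closest precedent for theorem \ref{th1} comes from surface dynamics. Le Calvez associates finite-dimensional tridiagonal vector fields to surface diffeomorphisms, and finds invariant surfaces through maximal unlinked sets of fixed points \cite{LeC99,LeC13}. Bramham's finite energy foliations \cite{Bramham} are a pseudoholomorphic relative. Part (ii) is a parabolic counterpart of these results, and the idea of passing to maximal unlinked sets is taken from Le Calvez. For braids of solutions of (\ref{pde}) see \cite{GhVa}.

Sections \ref{sec2} and \ref{sec3} contain the required facts on zero numbers, periodic orbits and braids. In section \ref{sec4} we construct two-parameter families of entire solutions which need not be invariant under time shifts, and we prove a shadowing lemma for them. Section \ref{sec5} shows that maximality forces invariance, and proves theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} follow in section \ref{sec6}, and corollary \ref{cor} in section \ref{sec7}. Section \ref{sec8} discusses ordered pairs, Lyapunov functions, and the limits of the reduction.

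\section{Zero numbers}\label{sec2}

Differences of solutions of (\ref{pde}), and time derivatives $u_t$, solve linear equations
\begin{equation}\label{lin}
\psi_t=\psi_{xx}+b_1(t,x)\psi_x+b_0(t,x)\psi,\qquad |b_0|,|b_1|\le M,
\end{equation}
with locally Lipschitz coefficients. By (\ref{norm}), $M$ depends on $f$ only. The map $(t,y)\mapsto\Phi^ty$ is $C^2$ for $t>0$; see \cite[section 3.4]{Henry}. Hence
\begin{equation}\label{D}
u_t(t)=D(u(t-1))\qquad\text{with a $C^1$ map }D:X\to X.
\end{equation}
We call (\ref{lin}) \textit{tame} on a time interval if its coefficients are globally Lipschitz there. By (\ref{D}) this holds on half-lines on which the underlying solutions of (\ref{pde}) are bounded. Half-lines will be shortened without further mention.

A nontrivial solution $\psi$ does not vanish identically at any time. After the initial time, $z(\psi(t))$ is finite. It is nonincreasing, and drops strictly exactly when $\psi(t)$ has a multiple zero \cite{Angenent}. Consider the open sets
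\[
Z_k:=\{y\in X:\ y\text{ has exactly $2k$ zeros, all of them simple}\}.
\]
Note that $y\in Z_k$ iff $x\mapsto\Pi_xy$ avoids the origin and winds around it $k$ times clockwise. Since multiple zeros occur only at isolated times, we have the following \textit{limit principle}. Let $\psi_n(t)\to\psi(t)$ in $X$ on an open interval, where $\psi$ is a nontrivial solution of (\ref{lin}). If $z(\psi_n(t))=2k$ for each $t$ and all large $n$, then $\psi(t)\in Z_k$ for all $t$. The inequalities $z>2k$ and $z<2k$ pass to the limit as well.

The three lemmas of this section are variants of the theory of Floquet bundles \cite{CLM}. We prove them in the form in which they will be used.

\begin{lem}\label{doubling}
For all $M,N$ there is a constant $C$ such that $\|\psi(0)\|_\infty\le C\|\psi(1)\|_\infty$ for every solution of (\ref{lin}) on $[-1,1]$ with $z(\psi)\le N$.
\end{lem}

\begin{proof}
After multiplication by $e^{-Mt}$ we may assume $b_0\le0$. For nontrivial $\psi$, the function $m(t):=\|\psi(t)\|_\infty$ is then positive, continuous and nonincreasing. Call $(t,h)$ a \textit{halving pair} if $m(t+h)\le m(t)/2$. It suffices to bound $h$ from below, uniformly, for halving pairs with $t\ge0$.

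Suppose instead that solutions $\psi_n$ have halving pairs with $t_n\ge0$ and $h_n\to0$. Fix $L_n:=h_n^{-1/2}$. If there is a halving pair $(t',h_n/2)$ with $t_n-L_nh_n\le t'\le t_n$, replace $(t_n,h_n)$ by it, and repeat with the same $L_n$. The total displacement of $t_n$ is at most $2/L_n$. The process stops, because $\log m$ is uniformly continuous. The final pair satisfies $m(t_n-rh_n)\le2\cdot4^rm(t_n)$ for $0\le r\le L_n-1$.

Let $|\psi_n(t_n,\cdot)|$ be maximal at $x_n$. By interior estimates, a subsequence of the functions $\psi_n(t_n+h_nt,x_n+h_n^{1/2}x)/m(t_n)$ converges to a solution $W$ of the heat equation on $(-\infty,1]\times\R$. It has at most $N$ sign changes at each time, and
\begin{equation}\label{W}
|W(0,0)|=1,\qquad|W(1,\cdot)|\le\tfrac12,\qquad\mu(r):=\sup|W(-r,\cdot)|\le2\cdot4^r\quad(r\geq0).
\end{equation}
For test functions $\phi$ with Fourier transform in $C_c^\infty$ we have
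\begin{equation}\label{dual}
\int W(0,\cdot)\,\phi=\int W(-r,\cdot)\,e^{r\partial_x^2}\phi.
\end{equation}
Letting $r\to\infty$ shows that a bound $\mu(r)=O(e^{\lambda^2r})$ confines the Fourier support of $W(0,\cdot)$ to $[-\lambda,\lambda]$. The same holds at earlier times. So (\ref{W}) and Bernstein's inequality give $|W_x(-r,\cdot)|\le2\mu(r)$. Hence $|W(-r,x_r+x)|\ge\mu(r)/2$ for $|x|\le1/8$ and a suitable $x_r$.

Fix $\vep>0$ and a Schwartz function $\kappa\ge0$, $\kappa\not\equiv0$, with Fourier support in $(-\vep,\vep)$. Its zeros are isolated. Choose a polynomial $P$ of degree at most $N$, with coefficient vector of length one, such that $P(x)W(-r,x_r+x)\ge0$ for all $x$. By (\ref{dual}),
\[
C_\vep^{-1}\mu(r)\le\int W(-r,x_r+\cdot)\,P\kappa=\int W(0,x_r+\cdot)\,e^{-r\partial_x^2}(P\kappa)\le C_\vep e^{\vep^2r}.
\]
Since $\vep$ is arbitrary, the bounded function $W(0,\cdot)$ has Fourier support $\{0\}$. It is therefore constant, in contradiction to (\ref{W}).
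\end{proof}

Together with parabolic smoothing, lemma \ref{doubling} yields
\begin{equation}\label{harnack}
\|\psi(t')\|_{H^{\nu'}}\le Ce^{C|t'-t|}\|\psi(t)\|,\qquad\nu\le\nu'<2,
\end{equation}
if $z(\psi)\le N$ and $t,t'$ keep distance $3$ from the ends of the interval of definition. Here $C$ depends only on $M,N,\nu'$. Now let $\psi_n$ be such solutions, with common $M,N$, on intervals which exhaust $\R$. By (\ref{harnack}), a subsequence of $\psi_n/\|\psi_n(0)\|$ converges in $X$, locally uniformly in time, to a nonzero limit. If the coefficients converge locally uniformly, it solves the limit equation. We refer to this as \textit{compactness}.

\begin{lem}\label{dom}
Let $a,d$ solve two tame equations on a half-line $J$, with constant zero numbers $z(a)>z(d)$. Put $\rho:=\|a\|/\|d\|$. Then there is $\tau>0$ with the following property. Let $t_n\in J$, $|t_n|\to\infty$, and suppose that the differences between the coefficients of the two equations, shifted by $t_n$, tend to zero locally uniformly. Then for large $n$
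\begin{equation}\label{half}
2\rho(t_n+\tau)\le\rho(t_n)\le\tfrac12\rho(t_n-\tau).
\end{equation}
\end{lem}

\begin{proof}
Consider all pairs $a,d$ of entire solutions of one and the same equation, with the given zero numbers and the given bounds on the coefficients and their Lipschitz constants. By compactness it suffices to find $\tau$ such that $\rho(\tau)\le\rho(0)/4$ for all these pairs. This class is shift invariant, and compact up to scalar factors. Hence there is $\delta>0$ such that perturbations of relative size at most $\delta$ change neither $z(a(t))$ nor $z(d(t))$. It follows that
\begin{equation}\label{quasi}
\rho(t')\le\delta^{-2}\rho(t)\qquad\text{for }t<t'.
\end{equation}
Otherwise the solution $a+\lambda d$ with $\lambda=\rho(t)/\delta$ would have zero number $z(d)$ at time $t$, and the larger zero number $z(a)$ at time $t'$.

If no $\tau$ exists, then (\ref{quasi}) and compactness provide a pair with $\delta^2/4\le\rho\le\delta^{-2}$ on $[0,\infty)$. Shift this pair by $n\to\infty$ and divide by $\|d(n)\|$. We obtain nonzero limits $a^*,d^*$. They keep their different zero numbers, and are thus linearly independent. For each $\theta\in[0,1]$ the zero number of $\theta a+(1-\theta)d$ is eventually constant. By the limit principle, $\theta a^*(0)+(1-\theta)d^*(0)$ has only simple zeros. So its zero number does not depend on $\theta$, which is a contradiction.
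\end{proof}

\begin{lem}\label{floquet}
\begin{enumerate}[(i)]
\item Let $\psi$ solve a tame equation on a left half-line, with at most exponential growth for $t\to-\infty$. Then $z(\psi(t))$ is constant near $-\infty$.
\item For a tame equation on $\R$, the entire solutions with $z\equiv2k$ form, together with zero, a linear space $\cE_k$ of dimension at most two.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The growth bound gives $t_n\to-\infty$ such that $\|\psi(t_n+1)\|/\|\psi(t_n)\|$ stays away from zero. A subsequence of $\psi(t_n+\cdot)/\|\psi(t_n)\|$ converges on $(0,\infty)$ to a nontrivial solution. At some time the limit has only simple zeros. Hence the monotone function $z(\psi(t))$ is bounded.

(ii) Let $a\ne a'$ have $z\equiv2k$, and put $d=a-a'$. By (\ref{harnack}) and (i), $z(d)$ is constant near $\pm\infty$. If $z(d)\not\equiv2k$, then $z(d)<2k$ near $+\infty$ or $z(d)>2k$ near $-\infty$. At that end lemma \ref{dom} gives $\|a\|+\|a'\|=o(\|d\|)$, which is impossible. So $\cE_k$ is linear. The map $a\mapsto\Pi a(0)$ is injective on it.
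\end{proof}

We write $E_k=\operatorname{span}\{\cos kx,\sin kx\}$. The spaces of trigonometric polynomials of degree $<k$ and $\le k$ are denoted by $E_{<k}$ and $E_{\le k}$.

\section{Periodic orbits and braids}\label{sec3}

The first lemma is a standard argument from \cite{FMP}.

\begin{lem}\label{trans}
Let $y$ lie in the $\omega$-limit set of a solution, or in the $\alpha$-limit set of a solution in $\cA$. Then $y-c$ has only simple zeros, for every critical point $c\ne y$.
\end{lem}

\begin{proof}
Let $u(t_n)\to y$. After passing to a subsequence, there is a solution $v(t)$ on the critical element of $c$ with $v(t_n)\to c$. By lemma \ref{floquet}(i), $z(u-v)$ is constant near the relevant end. Now apply the limit principle.
\end{proof}

In particular, distinct critical points are transverse. Let $v$ be a periodic orbit. By periodicity $z(v_t)$ is constant, so $v_t\in Z_{\ell(v)}$. By continuity, the difference of any two distinct points of $v$ lies in $Z_{\ell(v)}$ as well. Hence
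\[
(x,t)\mapsto(x,\Pi_xv(t))
\]
parametrizes an embedded $C^1$ torus in $S^1\times\R^2$. It bounds a bundle of closed discs over $S^1$. We trivialize this bundle such that the points of $v$ become constant sections of the unit circle. A function which is transverse to all points of $v$ is either inside or outside $v$.

\begin{lem}\label{inside}
Let $v$ be a periodic orbit and $c\in v$.
\begin{enumerate}[(i)]
\item If $y$ is inside $v$, then $y-c\in Z_{\ell(v)}$.
\item Let $y$ be inside $v$, and let all points of $F\subset X$ be outside. Then $F\cup\{y\}$ is $k$-unlinked iff $F\cup\{c\}$ is. In particular, for $y'$ outside $v$ we have $y-y'\in Z_k$ iff $c-y'\in Z_k$.
\item There is an equilibrium inside $v$.
\end{enumerate}
\end{lem}

\begin{proof}
In the trivialization, deform the section $x\mapsto\Pi_xy$ along straight lines to that of a point $c'\in v$. This homotopy stays in the closed discs, and it avoids $c$ if $c'\ne c$. The choice $c'\neq c$ proves (i), and $c'=c$ proves (ii).

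Equilibria correspond to the orbits of period $2\pi$ of the vector field $Y=(1,p,-f)$ in $(x,u,p)$-space. On the torus $-f=v_{xx}-v_t$. So the two tangent vectors and $Y$ have the determinant
\begin{equation}\label{det}
\det\begin{pmatrix}1&v_x&v_{xx}\\0&v_t&v_{xt}\\1&v_x&v_{xx}-v_t\end{pmatrix}=-v_t^2\le0.
\end{equation}
Thus $Y$ points weakly inward everywhere, or weakly outward everywhere. The closed solid torus is therefore forward or backward invariant under $Y$. Brouwer's theorem for the return map provides an equilibrium in it. By lemma \ref{trans} this equilibrium does not touch the boundary.
\end{proof}

\begin{lem}\label{garside}
Let $F\subset X$ be finite and $k$-unlinked.
\begin{enumerate}[(i)]
\item If $y'$ is sufficiently close to some $y\in F$, and $y'-y\in Z_k$, then $F\cup\{y'\}$ is $k$-unlinked.
\item The set $F$ can be deformed, through transverse subsets of $X$, to a subset of $E_k$.
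\end{enumerate}
\end{lem}

\begin{proof}
(i) During a homotopy of the braid of $F$ to a rigid rotation, the strands keep some distance $\delta>0$. Suppose $|\Pi_x(y'-y)|<\delta$ for all $x$. Carry the new strand along with that of $y$, at the displacement $\Pi_x(y'-y)$. Then deform this displacement to a rigid rotation, within the punctured disc of radius $\delta$.

(ii) After a small perturbation the functions in $F$ are smooth, and their graphs cross at distinct nonzero values of $x$. The graphs form a diagram of the braid (\ref{braid}). At each crossing the strand with the larger slope $p$ is on top. So the diagram spells a \textit{positive} word in the Artin generators $s_i$. The braid is conjugate to the $k$-th power of the full twist. That power is central, and hence the two are equal. The same applies to a generic subset of $E_k$ of the same cardinality.

By Garside's theorem \cite{Garside}, two positive words for the same braid are related by finitely many substitutions
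\[
s_is_j\leftrightarrow s_js_i\quad(|i-j|\ge2),\qquad s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}.
\]
Two transverse sets with the same word can be deformed into each other. Indeed, reparametrize $x$ to match the crossings, and interpolate linearly; corresponding differences have the same simple zeros and the same signs. For each substitution we may therefore assume that the strands involved are straight line segments. The substitution is then realized by sliding two crossings past each other, or by passing through a triple crossing with three distinct slopes. Both moves preserve transversality.
\end{proof}

\section{Sheets and shadows}\label{sec4}

A \textit{sheet} of level $k$ is a family $\cS=\{u^\xi:\xi\in\R^2\}$ of entire solutions of (\ref{pde}), at least one of them bounded, such that
\begin{equation}\label{sheet}
\Pi u^\xi(0)=\xi,\qquad u^\xi(t)-u^{\xi'}(t)\in Z_k\quad\text{for }\xi\ne\xi',\ t\in\R.
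\end{equation}
The slices $\cS(t):=\{u(t):u\in\cS\}$ are allowed to depend on $t$.

\begin{lem}\label{apriori}
Let $u_n$ solve (\ref{pde}) on intervals which exhaust $\R$. Suppose $u_n=v_n$ or $z(u_n-v_n)\equiv2k$, for some solutions $v_n$ in $\cA$.
\begin{enumerate}[(i)]
\item If $u_n(0)$ is bounded, then a subsequence of $u_n$ converges locally uniformly to an entire solution.
\item If $\|u_n(0)\|\to\infty$, then a subsequence of $u_n/\|u_n(0)\|$ converges locally uniformly to $e^{-(k^2+1)t}\phi$, with $0\ne\phi\in E_k$. Consequently $\min_x|\Pi_xu_n(t)|\to\infty$, locally uniformly in $t$. Moreover $u_n(0)-y_n\in Z_k$ for any bounded sequence $y_n$ and large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply compactness to $u_n-v_n$. In case (ii) the limit solves $\psi_t=\psi_{xx}-\psi$, because $f+u$ is bounded. It has $z\equiv2k$, so lemma \ref{floquet}(ii) identifies it.
\end{proof}

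In case (ii), $u_n$ itself solves this linear equation on $[-1,1]$ for large $n$, by (\ref{norm}). So the time derivatives converge as well:
\begin{equation}\label{infty}
\partial_tu_n(0)/\|u_n(0)\|\to-(k^2+1)\phi.
\end{equation}

We note some consequences for a sheet $\cS$. A locally uniform limit $u$ of members of $\cS$ equals $u^\xi$ with $\xi=\Pi u(0)$, by the limit principle. So $\cS$ is closed, and by lemma \ref{apriori} the map $\xi\mapsto u^\xi$ is continuous. For each $t$ the map $\xi\mapsto\Pi u^\xi(t)$ is continuous, injective and proper, and hence is a homeomorphism of $\R^2$. Thus time shifts of sheets are sheets.

Each slice $\cS(t)$ is $k$-unlinked. Indeed, given finitely many of its points, move the last one within the slice until it is close to another one. Then use induction and lemma \ref{garside}(i). Conversely we have the following.

\begin{prop}\label{exist}
Every nonempty $k$-unlinked set $K$ of critical points is contained in the slice $\cS(0)$ of a sheet of level $k$.
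\end{prop}

\begin{proof}
Let $T>0$, and let $v_1(t),\dots,v_m(t)$ be the solutions through a finite subset $F\subset K$. They are transverse for all $t$, and hence remain $k$-unlinked. By lemma \ref{garside}(ii), their restrictions to $|t|\le T$ extend to paths on $|t|\le T+1$ which stay transverse and satisfy $v_j(\pm(T+1))\in E_k$. Transversality is an open condition, and $v_j(\pm T)\in C^3$. So we may take the added pieces polygonal, with vertices in $C^3$. Put $h:=f$ for $|t|\le T$. For the other times put
\begin{equation}\label{h}
h(t,x,u,p):=-u+\sum_{j=1}^m(\partial_tv_j-\partial_x^2v_j+v_j)(t,x)\ \chi\big((u,p)-\Pi_xv_j(t)\big).
\end{equation}
Here $\chi$ is smooth, $\chi(0)=1$, and the support of $\chi$ is so small that the summands have disjoint supports. Then all $v_j$ solve
\begin{equation}\label{aux}
u_t=u_{xx}+h(t,x,u,u_x),\qquad|t|\le T+1.
\end{equation}
The function $h+u$ is bounded. The properties of the zero number apply to differences of solutions, successively, on the finitely many time intervals on which $h$ is $C^1$.

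Solve (\ref{aux}) with initial value $u(-T-1)=y\in E_{\le k}$. With the Fourier projection $P_{<k}$ onto $E_{<k}$, define the continuous map
\begin{equation}\label{B}
B:E_{\le k}\to E_{<k}\times\R^2,\qquad B(y):=\big(P_{<k}u(T+1),\ \Pi u(0)\big).
\end{equation}
Both spaces have dimension $2k+1$. By variation of constants, $B$ stays at bounded distance from the linear isomorphism which is obtained for $h=-u$. So $B$ is surjective, by Brouwer's theorem.

Consider two distinct initial values for which the first component of $B$ vanishes. The difference of the solutions starts in $E_{\le k}$, where $z\le2k$. It ends orthogonal to $E_{<k}$, where $z\ge2k$ by the Sturm--Hurwitz theorem. So it lies in $Z_k$ for $|t|\le T$. Hence for each $\xi\in\R^2$ there is exactly one solution $u^\xi_{F,T}$ with $B=(0,\xi)$. These solutions satisfy (\ref{pde}) and (\ref{sheet}) for $|t|\le T$, and the $v_j$ are among them.

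Now choose increasing finite sets $F_n$ whose union is dense in $K$. For each $\xi$ the sequence $u^\xi_{F_n,n}$ is precompact, because its fixed projection excludes case (ii) of lemma \ref{apriori}. Let $u^\xi$ be its limit along a free ultrafilter, the same for all $\xi$. By the limit principle the $u^\xi$ form a sheet. Its closed slice $\cS(0)$ contains all $F_n$, and hence $K$.
\end{proof}

\begin{lem}\label{smooth}
The linearization of (\ref{pde}) along any $u\in\cS$ is tame on $\R$. Let $\cE_k(u)$ be the space of lemma \ref{floquet}(ii). The map $\sigma(\xi):=u^\xi(0)$ is $C^1$, and the tangent plane of $\cS(0)$ at $u(0)$ is $\{\psi(0):\psi\in\cE_k(u)\}$.
\end{lem}

\begin{proof}
Apply lemma \ref{apriori}(ii) to time shifts of $u$. It shows that the coefficients are $b_1=0$, $b_0=-1$ whenever $\|u(t)\|$ exceeds some constant. At all other times, (\ref{harnack}) and (\ref{D}) bound $u_t,u_{xt},u_{xx}$. This proves tameness.

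Let $\xi_n\ne\xi_n'$ both tend to $\xi$, with $(\xi_n-\xi_n')/|\xi_n-\xi_n'|\to\eta$. By compactness, the normalized differences $u^{\xi_n}-u^{\xi_n'}$ accumulate only at nonzero elements of $\cE_k(u^\xi)$. These have nonzero projection at $t=0$. Therefore $(u^{\xi_n}-u^{\xi_n'})/|\xi_n-\xi_n'|$ converges to the unique $\psi\in\cE_k(u^\xi)$ with $\Pi\psi(0)=\eta$. This limit is linear in $\eta$. So $\sigma$ is strictly differentiable at every point, and hence is $C^1$.
\end{proof}

The next lemma replaces an arbitrary solution by a member of the sheet, at both ends of the time axis simultaneously. It is the reason why no hyperbolicity is needed.

\begin{lem}\label{shadow}
Let $u$ solve (\ref{pde}) on $J=\R$ or $J=(0,\infty)$, and suppose that $u$ does not coincide there with a member of $\cS$. Then there exists a \emph{shadow} $\beta\in\cS$ such that
\begin{equation}\label{sh1}
z(u(t)-\beta(t))\ne2k\qquad\text{for all large }|t|,\ t\in J.
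\end{equation}
At each infinite end of $J$ where $u$ is bounded, $\beta$ is bounded too. For sequences $t_n$ which tend to that end,
\begin{equation}\label{sh2}
u(t_n)\to y,\quad\beta(t_n)\to y'\qquad\Longrightarrow\qquad y-y'\notin Z_k.
\end{equation}
\end{lem}

\begin{proof}
For $s\in J$, let $\beta_s\in\cS$ be determined by $\Pi\beta_s(s)=\Pi u(s)$. It depends continuously on $s$, by lemma \ref{apriori}. Define
\begin{align*}
J_-&:=\{s\in J:\ z(u(t)-\beta_s(t))>2k\text{ for some }t\},\\
J_+&:=\{s\in J:\ z(u(t)-\beta_s(t))<2k\text{ for some }t\}.
\end{align*}
Both sets are open, because $t$ can be chosen such that all zeros are simple. They cover $J$, because $z(u-\beta_s)$ drops at $t=s$. If some $s$ lies in both, then $\beta=\beta_s$ satisfies (\ref{sh1}). Otherwise one of them is empty, since $J$ is connected.

Suppose $J_+=\emptyset$. Then $z(u(t)-\beta_s(t))>2k$ for all $t<s$. By lemma \ref{apriori}(ii), $\beta_s(1)$ remains bounded as $s\to+\infty$. A limit $\beta\in\cS$ satisfies $z(u-\beta)>2k$ on all of $J$, by the limit principle.

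Suppose $J_-=\emptyset$. Then $z(u(t)-\beta_s(t))<2k$ for all $t>s$. For $J=(0,\infty)$ any $\beta_s$ will do. For $J=\R$ we let $s\to-\infty$, as before.

This proves (\ref{sh1}). Boundedness of $\beta$ follows from lemma \ref{apriori}(ii), and (\ref{sh2}) holds because $Z_k$ is open.
\end{proof}

\section{Proof of theorem \ref{th1}}\label{sec5}

We begin with a lemma on equilibria in limit sets. The equilibria may be degenerate.

\begin{lem}\label{equi}
Let $u$ be a nonstationary solution which is bounded on a half-line $J$. Let $e$ be an equilibrium in the corresponding limit set. Then $z(u_t(t))=z(u(t)-e)$ for large $|t|$, $t\in J$.
\end{lem}

\begin{proof}
By lemma \ref{floquet}(i) we may assume that both zero numbers are constant on $J$. Put $r:=\|u-e\|$ and $\rho:=\|u_t\|/r$, so that $|\frac d{dt}\log r|\le\rho$. Since $D(e)=0$, (\ref{D}) and (\ref{harnack}) show that $\rho$ is bounded.

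Suppose the zero numbers differ. If $r(t_n)\to0$, then $|t_n|\to\infty$ and $u(t_n+\cdot)\to e$ locally uniformly. So lemma \ref{dom} provides $\vep>0$ and a step $\tau\ne0$, of the same sign as $z(u_t)-z(u-e)$, such that for $t\in J$
\[
r(t)<\vep\quad\Longrightarrow\quad t+\tau\in J\ \text{ and }\ \rho(t+\tau)\le\tfrac12\rho(t).
\]
By (\ref{harnack}), $\rho$ changes at most by a fixed factor during one step. Hence the integral of $\rho$ over any number of consecutive such steps is bounded by a fixed constant $C$. Choose $t_*\in J$ with $r(t_*)<\vep\exp(-C)$. By induction the steps from $t_*$ continue forever. So the half-line $t_*+[0,\infty)\tau$ lies in $J$, and $r\ge r(t_*)\exp(-C)$ on it. This is impossible, because $e$ lies in the limit set.
\end{proof}

\textit{Step 1: proof of (i).} Let $\Sigma$ be a Sturm plane of level $k$. Each of its points lies on an entire solution in $\Sigma$. Differences of these solutions have constant zero number, so (\ref{sheet}) holds. Let $u$ be one of them and $y\in\omega(u)$. The limit principle shows that $y$ coincides with the point of $\Sigma$ which has the same projection. Hence $\Sigma$ contains bounded entire solutions, and its solutions form a sheet with all slices equal to $\Sigma$.

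By lemma \ref{smooth}, $\Sigma=\sigma(\R^2)$ is a $C^1$ graph. The time-one map $\varphi:=\Pi\Phi^1\sigma$ is a $C^1$ bijection of $\R^2$. Its derivative sends $\Pi\psi(0)$ to $\Pi\psi(1)$, for $\psi\in\cE_k(u)$, and is thus invertible. So the projected vector field
\[
g=\Pi\circ D\circ\sigma\circ\varphi^{-1}
\]
is $C^1$. It is dissipative, because (\ref{infty}) gives
\begin{equation}\label{ginfty}
g(\xi)=-(k^2+1)\xi+o(|\xi|)\qquad\text{for }|\xi|\to\infty.
\end{equation}
This proves (i). The limit principle for difference quotients also shows $z(u_t)\equiv2k$ for all nonstationary solutions in $\Sigma$. Hence the critical points in $\Sigma$ are $k$-critical. As a subset of a slice, they form a $k$-unlinked set.

\textit{Step 2: this set is maximal.} Let $c\notin\Sigma$ be a critical point, and let $\beta$ be a shadow in $\Sigma$ of the solution through $c$. By (\ref{PB}), $\omega(\beta)\subset\Sigma$ contains a critical point $y'$. By (\ref{sh2}) and lemma \ref{trans}, $z(c-y')\ne2k$. So $c$ cannot be added to the set.

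\textit{Step 3: existence.} Let $K$ be a maximal $k$-unlinked set of $k$-critical points. It is nonempty, since equilibria exist by (\ref{PB}) and lemma \ref{inside}(iii). Proposition \ref{exist} gives a sheet with $K\subset\cS(0)$. We have to show that $\cS(0)$ is invariant.

Let $u\in\cS$, and suppose that $u(t_n)$ tends to a critical point $c$. We claim that $c$ is an equilibrium in $K$, or lies on a periodic orbit with $\ell=k$.

Suppose not. Then $c$ does not lie on the orbit of any point of $K$. Let $F\subset K$ be finite, and let $F(t)$ be its evolution. By lemma \ref{trans} and compactness of the orbits, all points of some ball around $c$ are transverse to $F(t)$, for all $t$. The set $F(t_n)\cup\{u(t_n)\}\subset\cS(t_n)$ is $k$-unlinked. For large $n$, deform $u(t_n)$ to $c$ within the ball, and then $t_n$ to $0$. This shows that $K\cup\{c\}$ is $k$-unlinked.

If $c$ is an equilibrium, this contradicts maximality. So $c$ lies on a periodic orbit $v$ with $\ell(v)\ne k$. By lemma \ref{inside}(i), all points of $K$ are outside $v$. By lemma \ref{inside}(iii) there is an equilibrium $e$ inside $v$, and $K\cup\{e\}$ is $k$-unlinked by lemma \ref{inside}(ii). Again this contradicts maximality, and the claim is proved.

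Next we show that
\begin{equation}\label{tangent}
z(u_t)\equiv2k\qquad\text{for all nonstationary }u\in\cS.
\end{equation}
By monotonicity it suffices to check this along a sequence at each end of the time axis. At an end where $u$ is unbounded we use (\ref{infty}). At a bounded end, the limit set contains a critical element, by (\ref{PB}). If this is a periodic orbit, then it has $\ell=k$, and $u_t$ accumulates at a point of $Z_k$. If it is an equilibrium $e$, then $e\in K$. So $z(u-e)\equiv2k$, and lemma \ref{equi} applies. This proves (\ref{tangent}).

By (\ref{tangent}) we have $u_t\in\cE_k(u)$ for all $u\in\cS$. Lemma \ref{smooth} therefore gives
\[
u^\xi_t(0)=\sigma'(\xi)g(\xi),\qquad g(\xi):=\Pi u_t^\xi(0),
\]
and $g$ is continuous. For any Peano solution of $\dot\xi=g(\xi)$, the curve $\sigma(\xi(t))$ solves (\ref{pde}). By forward and backward uniqueness for (\ref{pde}), the set of times $t$ with $u(t)\in\cS(0)$ is open, for each $u\in\cS$. It is also closed. So $\cS(0)$ is a Sturm plane. By step 1 and maximality, its set of critical points is exactly $K$.

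\textit{Step 4: proof of (iii).} Suppose that $u$ is as in (iii), but does not lie in $\Sigma$. Let $\beta$ be a shadow in $\Sigma$ and put $d:=u-\beta$. The limit sets of $u$ and $\beta$ lie in $\Sigma$. Hence (\ref{sh2}) forces $y=y'$, and $d(t)\to0$ for $t\to\pm\infty$. By (\ref{sh1}), $z(d)<2k$ near $+\infty$, or $z(d)>2k$ near $-\infty$. At that end we compare $d$ with $u_t$, and with $\beta_t$ unless it vanishes. Both derivatives have zero number $2k$. By lemma \ref{dom},
\begin{equation}\label{logd}
\Big|\frac d{dt}\log\|d\|\Big|\le\frac{\|u_t\|+\|\beta_t\|}{\|d\|}
\end{equation}
decays exponentially towards that end. So $\log\|d\|$ remains bounded there, in contradiction to $d\to0$.

\textit{Step 5: uniqueness.} Let $\Sigma,\Sigma'$ be Sturm planes of level $k$ with the same critical points. By planar Poincar\'e--Bendixson theory, a solution which lies in a compact limit set in $\Sigma'$ has limit sets which consist of critical points. By (iii), it lies in $\Sigma$. So $\Sigma$ contains all compact limit sets in $\Sigma'$. By (iii) again, it contains all bounded solutions in $\Sigma'$.

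Suppose that an unbounded solution $u$ in $\Sigma'$ does not lie in $\Sigma$, and let $\beta$ be a shadow in $\Sigma$. Since $\omega(u)\subset\Sigma$, step 4 excludes $z(u-\beta)<2k$ near $+\infty$. So $z(u-\beta)>2k$ at all times. By dissipativity, $\|u(t)\|\to\infty$ for $t\to-\infty$. By lemma \ref{apriori}(ii), $\beta$ must be unbounded too. By the same lemma, both solutions satisfy $u_t=u_{xx}-u$ near $-\infty$, and their directions approach $E_k$. Any Fourier mode above $k$ would dominate in backward time. So both lie in $E_{\le k}$ near $-\infty$, where $z(u-\beta)\le2k$. This contradiction shows $\Sigma'\subset\Sigma$. By symmetry $\Sigma'=\Sigma$, and theorem \ref{th1} is proved. \qed

\section{Proofs of theorems \ref{th2} and \ref{th3}}\label{sec6}

\begin{proof}[Proof of theorem \ref{th2}]
By lemma \ref{inside}(iii) we can choose $k$-critical points $a\in\hat v$ and $b\in\hat w$. If $v$ is not $k$-critical, then $w$ is outside $v$ by lemma \ref{inside}(i), and lemma \ref{inside}(ii) applies. In either case $a-c\in Z_k$ for all $c\in w$. If $w$ is not $k$-critical, the same argument shows that $a$ is outside $w$, and we may replace $c$ by $b$. So for any such choice we have $a\ne b$ and
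\begin{equation}\label{ab}
z(a-b)=z(a-w)=z(v-b)=2k.
\end{equation}
The pair $\{a,b\}$ is $k$-unlinked. By theorem \ref{th1} it lies in a Sturm plane of level $k$.

Now let $\Sigma$ be any Sturm plane of level $k$ which meets $\hat v$ and $\hat w$. Suppose that $u$ connects $v$ to $w$. If $u$ lies in $\Sigma$, then $v,w\subset\Sigma$ are $k$-critical, and there is nothing to prove. Otherwise let $\beta$ be a shadow of $u$ in $\Sigma$. It is bounded. For each $y'\in\alpha(\beta)$, (\ref{sh2}) gives $y\in v$ with $y-y'\notin Z_k$.

If $v$ is $k$-critical, then $v\subset\Sigma$, and hence $y'=y\in v$. Otherwise $v$ is disjoint from $\Sigma$. By lemma \ref{trans}, $y'$ is then inside or outside $v$. Suppose it is outside, and pick $y''\in\Sigma$ inside $v$. Then $y''-y'\in Z_k$, and lemma \ref{inside}(ii) gives $y-y'\in Z_k$, which is false. So $\alpha(\beta)\subset\hat v$ in both cases. The same argument shows $\omega(\beta)\subset\hat w$.

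Conversely, let $u$ be a solution in $\cA$ with $\alpha(u)\subset\hat v$ and $\omega(u)\subset\hat w$. This time we shadow $u$ in a sheet which need not be invariant. By proposition \ref{exist}, some sheet $\cS$ of level $k$ contains a solution $v(t)$ on $v$ and a solution $w(t)$ on $w$. Let $\beta=u$ if $u\in\cS$, and let $\beta\in\cS$ be a shadow of $u$ otherwise. In both cases $\beta$ is bounded, and for each $y'\in\alpha(\beta)$ there is $y\in\hat v$ with $y-y'\notin Z_k$.

Suppose $y'\notin v$. Then $z(\beta(t)-v(t))\equiv2k$. By lemma \ref{trans}, $c-y'\in Z_k$ for all $c\in v$. If $v$ is $k$-critical, the choice $c=y$ gives a contradiction. Otherwise $y'$ is outside $v$ by lemma \ref{inside}(i), whereas $y$ is inside. Then lemma \ref{inside}(ii) gives the same contradiction $y-y'\in Z_k$. Hence $\alpha(\beta)=v$. Likewise $\omega(\beta)=w$, and so $v\leadsto w$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th3}]
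It suffices to find a Sturm plane $\Sigma\supset\omega(u)$. Indeed, either $u$ lies in $\Sigma$, or lemma \ref{shadow} with $J=(0,\infty)$ provides a shadow in $\Sigma$. Then (\ref{sh2}) implies (\ref{track}).

If $\omega(u)$ is a single critical element, we apply theorem \ref{th1}(ii) to one of its points. Otherwise the second alternative of (\ref{PB}) holds. Let $2k$ be the eventual value of $z(u_t)$. Then $k\ge1$, because monotone bounded solutions converge. Let $K$ be the set of equilibria in $\omega(u)$. We show, by induction on cardinality, that its finite subsets are $k$-unlinked.

Let $\emptyset\ne F\subset K$ be finite and $k$-unlinked, and let $e'\in K\setminus F$. By lemma \ref{equi}, $u(t)-e\in Z_k$ for all $e\in F$ and all large $t$. So the braid of $F\cup\{u(t)\}$ has constant homotopy class for large $t$. At times when $u(t)$ is close to a point of $F$, it is $k$-unlinked by lemma \ref{garside}(i). At times when $u(t)$ is close to $e'$, it has the class of $F\cup\{e'\}$. This completes the induction.

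By theorem \ref{th1}(ii), $K$ lies in a Sturm plane $\Sigma$ of level $k$. Every nonstationary solution $\tilde u$ in $\omega(u)$ has $z(\tilde u_t)\equiv2k$, by the limit principle. Its limit sets lie in $K$, by (\ref{PB}). So theorem \ref{th1}(iii) gives $\omega(u)\subset\Sigma$.
\end{proof}

\section{Proof of corollary \ref{cor}}\label{sec7}

Number the eigenvalues or Floquet exponents $\lambda_0,\lambda_1,\dots$ of a critical element by decreasing real part, with multiplicity. The real generalized eigenspace of the pair $\lambda_{2j-1},\lambda_{2j}$ is contained in $Z_j\cup\{0\}$; see \cite{AnFi} and \cite[section 2]{JoRa}. In particular, a periodic orbit has $i\in\{2\ell-1,2\ell\}$. By lemma \ref{smooth}, the eigenspace with $j=k$ is the tangent plane of any Sturm plane of level $k$ through the critical element. Under the assumptions of the corollary, each critical element in such a plane is therefore repelling within the plane if $i\ge2k$, and attracting if $i<2k$.

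Choose $\Sigma$ through $k$-critical points of $\hat v$ and $\hat w$, as in (\ref{ab}). All equilibria in $\Sigma$ have Poincar\'e index $+1$. By (\ref{ginfty}) there is exactly one of them, say $\gamma_0$. The periodic orbits $\gamma_1,\dots,\gamma_n$ in $\Sigma$ are nested around $\gamma_0$, and finite in number by hyperbolicity. We number them outwards. By the planar Poincar\'e--Bendixson theorem, any two neighbors $\gamma_j,\gamma_{j+1}$ are connected in one direction, and there are no further bounded solutions in $\Sigma$.

Put $I_v:=\{j:\gamma_j\subset\hat v\}$, and define $I_w$ in the same way. These sets are nonempty, and they are disjoint by (\ref{ab}). The set $I_v$ is a single index if $v$ is $k$-critical, and is an initial segment of $\{0,\dots,n\}$ otherwise. The same holds for $I_w$. By theorem \ref{th2}, $v$ and $w$ are connected in some direction iff $I_v$ and $I_w$ are adjacent.

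Suppose that they are not adjacent, say $\max I_v<j<\min I_w$. Then $w$ is $k$-critical and lies outside $\gamma_j$. If $v$ is $k$-critical, it lies inside $\gamma_j$. If it is not, then $\gamma_j$ is outside $v$, while $\gamma_0$ is inside both. So again $v$ is inside $\gamma_j$. By lemma \ref{inside}(i) and (\ref{plane}), $\gamma=\gamma_j$ satisfies (\ref{block}).

Conversely, let $\gamma\neq v,w$ be a periodic orbit with (\ref{block}), and let $u$ connect $v$ and $w$. For each $\theta$, the zero number $z(u(t)-\gamma(t+\theta))$ equals $2k$ at both ends, and hence at all times. So $\Pi u(t)$ never meets $\Pi\gamma$. Thus $v$ and $w$ lie on the same side of $\gamma$.

It remains to determine the direction. Let $v\leadsto w$. Then some repelling $\gamma_j\subset\hat v$ connects to an attracting $\gamma_{j'}\subset\hat w$. If $v$ is $k$-critical, then $i(v)\ge2k$. Otherwise, monotonicity of the zero number along this connection and (\ref{ab}) give
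\[
2\ell(v)=z(\gamma_j-v)\ge z(\gamma_{j'}-v)=2k.
\]
Hence $\ell(v)>k$ and $i(v)>2k$. In the same way $i(w)<2k$. So every connection between $v$ and $w$ strictly lowers the Morse index. This proves the corollary. \qed

\section{Concluding remarks}\label{sec8}

We add comments on ordered critical elements, on Lyapunov functions, and on what the planar reduction does and does not determine.

\textit{Ordered critical elements} $v<w$ are connected, in one direction, iff no equilibrium lies strictly between them. Such an equilibrium prevents a connection by the comparison principle. For two equilibria the converse is classical \cite{Matano84,DaHe}. Suppose that one of the two, say $v$, is periodic. Its leading Floquet exponent is positive and has a positive eigenfunction. The corresponding fast unstable manifold contains a solution $u(t)>v(t)$ with $\alpha(u)=v$. Lemma \ref{dom}, applied to $v_t$ and $u-v$, keeps $u-v$ away from zero for $t\to+\infty$. By lemma \ref{trans}, all of $\omega(u)$ then lies strictly above all of $v$. Hence $u(t+s)>u(t)$ for all large $s$ and $t$. So $u$ converges to an equilibrium $e$ with $v<e\le w$. If no equilibrium lies strictly between $v$ and $w$, then $e=w$.

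The determinant (\ref{det}) is a geometric form of the obstruction to \textit{Lyapunov functions} which was studied in \cite{FGR}. The Zelenyak--Matano functional $V=\int L(x,u,u_x)\,dx$ satisfies $\dot V=-\int L_{pp}u_t^2\,dx$. The first order equation for its weight $L_{pp}>0$ says that the vector field $L_{pp}Y$ is divergence free. By (\ref{det}), on the other hand, the flux of this field through the torus of a periodic orbit is $\pm\iint L_{pp}v_t^2\,dx\,dt\ne0$. When an $x$-periodic weight does exist, as in the $O(2)$-case of \cite{FGR}, the functional $V$ restricts to a Lyapunov function on every Sturm plane.

The reduction cannot be pushed below \textit{planar vector fields}. Let $g=(g_1,g_2)$ be any $C^2$ vector field with $g(\xi)=-2\xi$ for large $|\xi|$. As in \cite{SaFi,FGR}, define $f$ by
\[
f(x,\Pi_xy):=y(x)+g_1(\xi)\cos x+g_2(\xi)\sin x\qquad\text{for }y=\xi_1\cos x+\xi_2\sin x.
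\]
Then (\ref{norm}) holds, and $E_1$ is a Sturm plane with vector field $g$. So the connection problem for (\ref{pde}) contains the connection problem for planar flows. Theorem \ref{th2} is the converse statement.

For generic $f$ there are finitely many critical elements, all of them hyperbolic, and equilibria of equal Morse index are not connected \cite{JoRa}. Only finitely many Sturm planes then contain more than one critical element. By theorem \ref{th1} they are listed by the braid of the critical elements. Each of them carries a Morse--Smale flow, whose connections are determined by the nesting of its cycles and by the four separatrices of each saddle. We do not have a formula for these separatrices in terms of $f$, just as there is none for a general planar vector field. Two further questions remain open here: which families of overlapping planar flows occur, and whether such a family determines the flow on $\cA$ up to orbit equivalence.

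\end{document}
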